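\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}

\title{Topological designs from a field and a polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Malestein, Rivin and Theran bounded the size of the largest family of
non-isotopic simple closed curves on a closed genus $g$ surface that pairwise
meet at most once. We give short proofs of their quadratic lower bound and their
exponential upper bound, and both come out stronger: for $g\ge 3$, the maximum
lies between $(g+1)(g+2)$ and $(3g-3)(2^g+1)$.

For the upper bound, we view mod $2$ homology as a plane over a finite field.
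For the lower bound, we draw all the curves as straight chords of one polygon.
\end{abstract}

\section{Introduction}\label{sec:intro}
Design theory studies how large a family of sets can be when its pairwise
intersections are restricted. Replacing sets by curves leads to a question
that was studied by Juvan, Malni\v{c} and Mohar \cite{JMM96} and popularized by
Farb and Leininger.

\begin{question}
How many essential, pairwise non-isotopic simple closed curves fit on a closed
oriented surface of genus $g$, if no two of them may meet more than once?
\end{question}

Such a family is called a \emph{$1$-system}, and $N(1,g)$ denotes the largest
size of one. Formally, the condition is $i(\alpha,\beta)\le 1$, where $i$ is the
geometric intersection number. Passing to hyperbolic geodesics realizes all
these numbers at once by transverse crossings. The work most relevant to us is
the following.
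\begin{itemize}
\item The main theorem of Malestein, Rivin and Theran
\cite[Theorem 1.1]{MRT14} states that
\begin{equation}\label{eq:mrt}
\begin{aligned}
6g &\le N(1,g)\le (g-1)(2^{2g}-1) &&\text{for } g=3,\\
g^2+\tfrac52 g &\le N(1,g)\le (g-1)(2^{2g}-1) &&\text{for } g\ge 4.
\end{aligned}
\end{equation}
\item Przytycki \cite{P15} proved $N(1,g)=O(g^3)$ by a hyperbolic area argument
for arcs. Aougab, Biringer and Gaster \cite{ABG} and Greene \cite{G18} used his
theorem to lower the bound, and Aougab and Gaster \cite{AG25} extended his
method to reach the correct order, $O(g^2)$.
\item Aougab \cite{A14} gave another quadratic construction. In genus $3$, a
$1$-system of $33$ curves was found by Leininger and Przytycki; see
Zhai \cite{Z23}.
\end{itemize}

\subsection{Results and techniques}
Our purpose is to give a simple proof of \eqref{eq:mrt}. The argument yields
somewhat more.

\begin{theorem}\label{theo:main}
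For every $g\ge 3$,
\[
(g+1)(g+2)\le N(1,g)\le (3g-3)(2^g+1).
\]
\end{theorem}

This contains \eqref{eq:mrt}. On the left, $(g+1)(g+2)$ exceeds
$g^2+\frac52g$, and at $g=3$ it is $20>18$. On the right, $3\le 2^g-1$ gives
$(3g-3)(2^g+1)\le (g-1)(2^{2g}-1)$. For large $g$, the polynomial upper bounds
listed above are far stronger than ours, but they take much more work to prove.

\paragraph{The upper bound}
The idea of using mod $2$ homology is from \cite{MRT14}. There the curves are
counted one homology class at a time. This needs an induction to bound each
nonzero class, and a long surgery argument to show that a largest $1$-system
has no separating curves. We count one Lagrangian subspace at a time, and both
steps disappear. The covering by $2^g+1$ Lagrangians that we use is the
classical symplectic spread of finite geometry. Its graph-theoretic counterpart
is the theorem of Godsil and Royle \cite{GR01} that a graph whose adjacency
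matrix has rank $2g$ over $\F_2$ can be colored with $2^g+1$ colors. We have
not seen it applied to $1$-systems before.

\paragraph{The lower bound}
We keep the idea from \cite{MRT14} of separating parallel copies of pairwise
crossing curves by holes and then joining the holes in pairs. We carry it out in
a single step, in the $(4m+2)$-gon model of such curves that appears in
\cite[Section 2]{A12}, and we add the sides of an inscribed polygon as extra
curves. No induction on the number of holes is needed, and neither is the
separate hyperelliptic construction used in \cite{MRT14} for genus $3$.

\subsection{Background}
From now on, curves are simple and closed, and $S$ is a closed oriented surface
of genus $g\ge 2$. We use three classical facts.
\begin{itemize}
\item[(F1)] A family of essential, pairwise non-isotopic curves on $S$ with all
geometric intersection numbers zero has at most $3g-3$ members
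\cite[Corollary 1.9 and Section 8.3.1]{FM12}.
\item[(F2)] The intersection pairing on $\HH_1(S;\F_2)\cong\F_2^{2g}$ is
alternating and non-degenerate, and
$[\alpha]\cdot[\beta]\equiv i(\alpha,\beta)\pmod 2$. Up to isomorphism,
$\F_2^{2g}$ carries only one non-degenerate alternating form, since every such
form has a symplectic basis.
\item[(F3)] Two disjoint, essential, isotopic curves on $S$ together bound an
annulus \cite{L63}.
\end{itemize}

\section{Upper bounds from a finite field}\label{sec:upper}
As in \cite{MRT14}, the argument sees only the parity of a crossing, so it
applies to a larger class of families.

\begin{prop}\label{prop:upper}
Let $X$ be a family of essential, pairwise non-isotopic curves on $S$ such that
$i(\alpha,\beta)$ is zero or odd for all $\alpha,\beta\in X$. Then
$|X|\le (3g-3)(2^g+1)$.
\end{prop}

\begin{proof}
Let $K$ be the field with $2^g$ elements, and let $\lambda\colon K\to\F_2$ be
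any nonzero $\F_2$-linear map. The $\F_2$-bilinear form
\[
\omega\big((a,b),(c,d)\big)=\lambda(ad-bc)
\]
on $K^2$ is alternating. It is non-degenerate because, for fixed
$(a,b)\ne(0,0)$, the determinant $ad-bc$ takes every value in $K$. By (F2), we
may identify $\HH_1(S;\F_2)$ and its intersection pairing with $(K^2,\omega)$.

The plane $K^2$ is the union of its $2^g+1$ $K$-lines through the origin, and
the determinant of two vectors on the same line vanishes. So two curves of $X$
whose classes lie on the same line have even, and hence zero, intersection
number. By (F1), each line contains the classes of at most $3g-3$ curves
of $X$.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{theo:main}}
Every $1$-system satisfies the hypothesis of Proposition \ref{prop:upper}.
\hfill$\square$

\section{Lower bounds from a polygon}\label{sec:lower}
Fix $g\ge3$, and put $m=\lceil g/2\rceil\ge 2$, $n=\lfloor g/2\rfloor$ and
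$r=2m+1$.

\subsection{The surface and the curves}
Let $P$ be a regular Euclidean $2r$-gon with vertices $v_t$ and sides
$s_t=[v_t,v_{t+1}]$, for $t\in\Z/2r\Z$. Glue opposite sides by translations to
get a closed oriented surface $T$. The gluing identifies $v_t$ with
$v_{t+r+1}$. Since $r$ is odd, the even vertices become one point and the odd
vertices another. Hence $\chi(T)=2-r+1=2-2m$.

For $j\in\Z/r\Z$, let $R_j\subset P$ be the rectangle spanned by the opposite
sides $s_j$ and $s_{j+r}$. Mark $2n$ points near the center of $P$, no two of
them on a line perpendicular to a side. We take them close enough to the center
to be interior to every $R_j$ and to the inscribed $r$-gon
$v_0v_2\cdots v_{2r-2}$. Now draw two kinds of chords, as in
Figure \ref{fig:polygon}.
\begin{itemize}
\item \emph{Spokes.} For each $j\in\Z/r\Z$, draw $2n+1$ segments perpendicular
to $s_j$, from the interior of $s_j$ to the interior of $s_{j+r}$. Choose them
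to miss the marked points, with one marked point between each consecutive pair
of segments. These are the \emph{$j$-spokes}.
\item \emph{Rims.} For each $k\in\Z/r\Z$, draw the diagonal
$\rho_k=[v_{2k},v_{2k+2}]$.
\end{itemize}
The two ends of each chord are identified, so each chord is a curve on $T$.

Remove small disjoint discs around the marked points, missing all the chords,
and glue the $2n$ boundary circles in pairs so that the result $S$ is oriented.
Then $S$ is closed of genus $m+n=g$. Let $X$ be the family of spokes and rims,
regarded as curves on $S$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \t in {0,...,9}{
  \draw[thick] ({36*\t}:3)--({36*\t+36}:3);
  \node at ({36*\t}:3.4) {$v_{\t}$};}
\foreach \j in {0,...,4}{
  \draw[thick,dashed] ({72*\j}:3)--({72*\j+72}:3);
  \foreach \y in {-0.7,0,0.7}{
    \draw[gray,rotate={36*\j+18}] (-2.853,\y)--(2.853,\y);}}
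\fill (0.5,0) circle (0.06);
\fill (-0.5,0) circle (0.06);
\end{tikzpicture}
\caption{Genus $3$: fifteen spokes (gray), five rims (dashed), and two marked
points.}
\label{fig:polygon}
\end{figure}

Two chords of a convex polygon with four distinct endpoints cross once if their
endpoints alternate along the boundary, and are disjoint otherwise. The rim
$\rho_k$ cuts off the sides $s_{2k}$ and $s_{2k+1}$. So the intersections in
$X$ are as follows.
\begin{itemize}
\item[(1)] Distinct $j$-spokes are disjoint. A $j$-spoke crosses a $j'$-spoke
exactly once if $j\ne j'$.
\item[(2)] The rim $\rho_k$ crosses a $j$-spoke exactly once if
$j\in\{2k,2k+1\}\subset\Z/r\Z$, and misses it otherwise.
\item[(3)] Distinct rims share only one point, the image of the even vertices.
\end{itemize}

\subsection{The curves are essential and distinct}
\begin{lemma}\label{lemma:distinct}
The curves of $X$ are essential and pairwise non-isotopic in $S$.
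\end{lemma}

\begin{proof}
Fix one $j$-spoke $\sigma_j$ for each $j$. The set
\[
J(\gamma)=\{\,j\in\Z/r\Z : [\gamma]\cdot[\sigma_j]=1\,\}
\]
depends only on the class of $\gamma$ in $\HH_1(S;\F_2)$. By (1) and (2), it is
the complement of $\{j\}$ when $\gamma$ is a $j$-spoke, and it is $\{2k,2k+1\}$
when $\gamma=\rho_k$. These $2r$ sets are non-empty, and they are distinct
because $r$ is odd and at least $5$. Thus every curve of $X$ is essential, and
it remains only to compare two $j$-spokes $\alpha\ne\beta$ with the same $j$.

The strip of $R_j$ between $\alpha$ and $\beta$ closes up to an annulus
$C\subset T$ that contains a marked point. The closure $C'$ of $T\setminus C$
is connected, because a spoke of another direction contains an arc in $C'$
joining its two boundary circles $\alpha$ and $\beta$. Also
$\chi(C')=\chi(T)=2-2m<0$. So once the discs are removed, $C$ and $C'$ are both
connected surfaces of negative Euler characteristic.

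The surface $S$ cut along $\alpha\cup\beta$ is obtained from these two pieces
by gluing boundary circles in pairs. Euler characteristic is additive under
such gluings, so every component has $\chi<0$ and none is an annulus. By (F3),
$\alpha$ and $\beta$ are not isotopic.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{theo:main}}
By (1)--(3), any two curves of $X$ share at most one point, so $X$ is a
$1$-system by Lemma \ref{lemma:distinct}. Since $\{2m+1,\,2n+2\}=\{g+1,\,g+2\}$
for either parity of $g$, its size is
\[
r(2n+1)+r=(2m+1)(2n+2)=(g+1)(g+2). \tag*{$\square$}
\]

\end{document}
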